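# A short proof of the Joo–Kim–Schmalz generalization of Forelli's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joo, Kim and Schmalz proved that a $C^1$ function which has a Taylor expansion at $0\in\mathbb C^n$, and is holomorphic along a $C^1$ radial foliation by holomorphic discs, is holomorphic near $0$. We give a short proof, based on the fact that $df\wedge dz_1\wedge\dots\wedge dz_n$ does not change when a holomorphic polynomial is subtracted from $f$. The same proof gives their global corollary without Chirka's curvilinear Hartogs lemma. A separate short argument shows that the local theorem holds without the hypothesis $f\in C^1$.

## 1. Introduction

Let $\Delta\subset\mathbb C$ be the unit disc and $S\subset\mathbb C^n$ the unit sphere. A *radial family of discs* is a $C^1$ map $h=(h_1,\dots,h_n)\colon\Delta\times S\to\mathbb C^n$ such that:

* **(H1)** for each $v\in S$, the map $h(\cdot,v)$ is holomorphic, and $h(\zeta,v)=r_v\zeta v+O(|\zeta|^2)$ for some $r_v>0$;
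* **(H2)** $h(e^{i\theta}\zeta,v)=h(\zeta,e^{i\theta}v)$ for all real $\theta$.

A *local singular foliation* in the sense of [JKS] is a radial family whose discs are embedded and whose image contains a neighbourhood of $0$. We consider two conditions on a function $f$.

* **(A)** For each $k\ge0$ there is a polynomial $p_k$ in $z,\bar z$ with $f-p_k=o(|z|^k)$ as $z\to0$.
* **(B)** For each $v\in S$, the function $f\circ h(\cdot,v)$ is holomorphic.

After discarding higher terms, we always take $\deg p_k\le k$.

**Theorem 1.** *Let $h$ be a radial family of discs with values in an open set $\Omega\subset\mathbb C^n$. If $f\in C^1(\Omega)$ satisfies* (A) *and* (B), *then $f$ is holomorphic on the interior of $h(\Delta\times S)$.*

For a local singular foliation this interior contains $0$, which gives the main theorem of [JKS]. The case $h(\Delta\times S)=\Omega$ gives their global corollary. (We follow the statements in the arXiv version.)

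### Previous results

The case of straight discs is due to Forelli [F]. Chirka [Ch] treated curved discs in $\mathbb C^2$, with no $C^1$ hypothesis, and asked about higher dimensions. Joo, Kim and Schmalz [JKS] proved the local theorem in all dimensions. They deduced the global statement from Chirka's curvilinear Hartogs lemma.

Cho and Kim [CK] extended the result to pencils over an open set of directions. Their proof uses the argument of [JKS] together with Baire's theorem and pluripotential theory. It also requires $f$ to be $C^1$ near $0$ [CK, Remark 1.1]. See [Cho] for a survey. The argument of [JKS] is the simplest earlier proof in all dimensions that I know.

### What is new

The main contribution is the proof of Theorem 1, given in full in Section 2 and compared with the earlier proof in Section 3. Beyond calculus and elementary one-variable complex analysis, it uses only the easy case of Sard's theorem [S, Theorem 3-14]:

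> The critical values of a $C^1$ map between manifolds of the same dimension form a set of measure zero.

Section 4 removes the hypothesis $f\in C^1$ from the local theorem, which appears to be new for $n\ge3$. That section is not needed for Theorem 1.

## 2. Proof of Theorem 1

Put
$$
\omega=df\wedge dz_1\wedge\dots\wedge dz_n=\sum_{j=1}^n\frac{\partial f}{\partial\bar z_j}\,d\bar z_j\wedge dz_1\wedge\dots\wedge dz_n .
$$
The Cauchy–Riemann equations for $f$ say exactly that $\omega=0$.

**Step 1. Each $p_k$ is a holomorphic polynomial.**

Suppose not. Let $Q$ be the lowest homogeneous part of $p_k$ that involves $\bar z$, let $m$ be its degree, and let $P$ be the sum of the lower parts. For fixed $v\in S$, (A) and (H1) give
$$
(f-P)(h(\zeta,v))=r_v^m\,Q(\zeta v)+o(|\zeta|^m).
$$
The left side is holomorphic in $\zeta$, so its Taylor polynomial $r_v^mQ(\zeta v)$ does not involve $\bar\zeta$. Hence the sum of the terms of $Q$ that involve $\bar z$ vanishes at $v$. This sum is homogeneous and $v\in S$ is arbitrary, so the sum is zero, a contradiction.

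**Step 2. $h^*\omega=0$ on $\Delta\times S$.**

Suppose that $G\in C^1(\Delta\times S)$, and that each $G(\cdot,v)$ is holomorphic and divisible by $\zeta^{k+1}$. Cauchy's formula gives
$$
G(\zeta,v)=\frac{\zeta^{k+1}}{2\pi i}\int_{|s|=\rho}\frac{G(s,v)\,ds}{s^{k+1}(s-\zeta)},\qquad |\zeta|<\rho<1. \tag{1}
$$
Take local real coordinates $x_1,\dots,x_{2n-1}$ on $S$ and differentiate under the integral sign. We see that the coefficients of
$$
dG=G_\zeta\,d\zeta+\sum_j G_{x_j}\,dx_j
$$
are holomorphic in $\zeta$ and divisible by $\zeta^k$.

This applies to $h_1,\dots,h_n$, with $k=0$. It also applies to $G_k=(f-p_k)\circ h$, which is holomorphic in $\zeta$ by (B) and Step 1, and is $o(|\zeta|^k)$ by (A). Since $p_k$ is holomorphic, $dp_k\wedge dz_1\wedge\dots\wedge dz_n=0$. Therefore
$$
h^*\omega=dG_k\wedge dh_1\wedge\dots\wedge dh_n\qquad\text{for every }k. \tag{2}
$$
So, for fixed $v$, each coefficient of $h^*\omega$ is a holomorphic function on $\Delta$ divisible by every power of $\zeta$. It must vanish identically.

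**Step 3. $\omega=0$ on the interior $W$ of $h(\Delta\times S)$.**

Let $H$ be the restriction of $h$ to the $2n$-dimensional manifold $(0,1)\times S$. By (H2), its image contains $W\setminus\{0\}$. By Sard's theorem, almost every point of $W$ has the form $H(q)$ with $dH_q$ invertible. Since $H^*\omega=0$, the form $\omega$ vanishes at all such points. By continuity it vanishes on $W$. ∎

## 3. Comparison with the earlier proof

The proof in [JKS] has five stages:

1. Straighten one leaf and rewrite the nearby leaves as graphs.
2. Eliminate the holomorphic derivatives of $f$ from the chain rule by inverting a matrix of parameter derivatives.
3. Show that the resulting function vanishes, using a lemma on ideals of formal power series.
4. Expand a determinant to recover $\bar\partial f$ near $0$.
5. For the global statement, apply Chirka's curvilinear Hartogs lemma.

Forelli's observation in Step 1 and the identity (2) replace the first three stages. The identity holds on the whole of each disc, so the fifth stage disappears. Step 3 replaces the fourth. If $H$ is assumed to be a diffeomorphism onto its image, as it is for the pencils of [CK], even Sard's theorem is unnecessary.

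Our proof also uses (A) only for $f$ itself. The third stage above needs a Taylor expansion of $\bar\partial f$ along a leaf. This is automatic if, for each $k$, $f$ is $C^k$ near $0$, but it does not follow from (A) and $C^1$ regularity alone. For example,
$$
|z|^4e^{-1/|z|^2}\sin\big(e^{1/|z|^2}\big)
$$
is $C^1$ and satisfies (A) with all $p_k=0$, yet its $\bar z_1$-derivative has no first-order expansion.

Several ingredients are known. Step 1 is Forelli's first step; compare [KPS, CK]. The holomorphy of parameter derivatives is used in [JKS], and for $n=2$ their auxiliary function is essentially a coefficient of $h^*\omega$. Agranovsky [A] tests holomorphy in Morera-type problems by means of Jacobian minors that are holomorphic in the disc variable. The new point is to subtract the Taylor polynomials inside the wedge product, which makes the vanishing immediate.

**Remark (sectors).** The proof also works when $S$ is replaced by a nonempty open set $U\subset S$ invariant under $v\mapsto e^{i\theta}v$. In Step 1, a homogeneous polynomial that vanishes on $U$ vanishes on an open cone, and is therefore zero.

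It also suffices that the punctured discs lie in $\Omega$, with (A) holding as $z\to0$ in $\Omega$. Indeed, (A) makes $\zeta=0$ a removable singularity of $f\circ h(\cdot,v)$, and differentiating (1) uses the parameter derivatives of $G$ only on $|s|=\rho$. The conclusion then holds on the interior of $\Omega\cap h(\Delta\times U)$.

## 4. The local theorem without differentiability of $f$

**Theorem 2.** *Let $h$ be a radial family of discs, and let $f$ be any function on a neighbourhood of $0$ that satisfies* (A). *Suppose there is $\rho\in(0,1)$ such that every $f\circ h(\cdot,v)$ is defined and holomorphic for $|\zeta|<\rho$. Then $f$ is holomorphic near $0$.*

*Proof.* Step 1 did not use differentiability of $f$. By uniqueness of Taylor expansions, the $p_k$ are therefore the partial sums of one formal series $\sum c_\alpha z^\alpha$. We prove Cauchy estimates for its coefficients.

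**Normalization.** Since $h$ is $C^1$ and $S$ is compact, $r_v$ is continuous in $v$, and $h(\zeta,v)/\zeta\to r_vv$ uniformly as $\zeta\to0$. By (A), $f$ is bounded near $0$. After shrinking the discs and rescaling $\zeta$, we may assume that (B) holds on $\Delta$, that $|f\circ h|\le M$, that $h$ has bounded first derivatives, and that
$$
|h(\zeta,v)-r_v\zeta v|\le\frac{r_v|\zeta|}{2\sqrt n}\qquad\text{on }\Delta\times S. \tag{3}
$$
Put $\delta=\min_v r_v/(2\sqrt n)>0$.

Write $f\circ h=\sum a_m(v)\zeta^m$, so that $|a_m|\le M$. The number $a_m(v)$ is also the coefficient of $\zeta^m$ in $p_m\circ h(\cdot,v)$, so it is continuous in $v$. Hence $f\circ h$ is continuous on $\Delta\times S$.

**Cauchy estimates.** Let $T\subset S$ be the torus of points $v=n^{-1/2}(e^{i\theta_1},\dots,e^{i\theta_n})$. For $v\in T$ and $\zeta\ne0$, (3) gives
$$
\operatorname{Re}\frac{h_j(\zeta,v)}{\zeta v_j}\ge\frac{r_v}{2},\qquad |h_j(\zeta,v)|\ge\delta|\zeta|.
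$$
So the $C^1$ cycle $T_\zeta=h(\zeta,\cdot)|_T$ is homotopic in $(\mathbb C\setminus\{0\})^n$, along straight segments, to the standard torus $\zeta T$. Define
$$
I_\alpha(\zeta)=\frac1{(2\pi i)^n}\int_{T_\zeta}\frac{f\,dz_1\wedge\dots\wedge dz_n}{z^\alpha\,z_1\cdots z_n}
=\frac1{(2\pi i)^n}\int_{[0,2\pi]^n}\frac{(f\circ h)\,\det(\partial h/\partial\theta)}{h^\alpha\,h_1\cdots h_n}\,d\theta .
$$
The last integrand is continuous. It is holomorphic in $\zeta$, by (B) and by (1) applied to the $h_j$. Thus $I_\alpha$ is holomorphic for $0<|\zeta|<1$.

Holomorphic $n$-forms are closed. By Stokes' theorem, the same integral with $p_k$ in place of $f$ may be computed on $\zeta T$, and equals $c_\alpha$ when $k\ge|\alpha|$. Hence (A) and (3) give
$$
I_\alpha(\zeta)-c_\alpha=O\big(|\zeta|^{k-|\alpha|-n}\big)\qquad\text{for every }k\ge|\alpha|.
$$
It follows that $I_\alpha\equiv c_\alpha$. Estimating the integral at $\zeta=1/2$ yields
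$$
|c_\alpha|\le C\,(2/\delta)^{|\alpha|},
$$
with $C$ independent of $\alpha$. So $g=\sum c_\alpha z^\alpha$ converges on a polydisc $D$ about $0$.

**Identification of the sum.** Choose $\varepsilon\in(0,1)$ such that $h(\zeta,v)\in D$ for $|\zeta|\le\varepsilon$ and $v\in S$. Each function $(f-g)\circ h(\cdot,v)$ is holomorphic there and vanishes to infinite order at $0$. Hence $f=g$ on $h([0,\varepsilon]\times S)$.

It remains to see that this set contains every $z$ with $|z|<\delta\varepsilon$. For such $z$, (3) gives
$$
\operatorname{Re}\langle h(\varepsilon,v)-z,\,v\rangle\ge r_v\varepsilon/2-|z|>0 .
$$
So $v\mapsto h(\varepsilon,v)-z$ is homotopic in $\mathbb C^n\setminus\{0\}$, along straight segments, to the inclusion of $S$, which is not null-homotopic. The contraction $h(t,v)-z$, $0\le t\le\varepsilon$, must therefore take the value $0$. ∎

## References

[A] M. Agranovsky, *Propagation of boundary CR foliations and Morera type theorems for manifolds with attached analytic discs*, Adv. Math. 211 (2007); arXiv:math/0511125.

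[Ch] E. M. Chirka, *Variations of Hartogs' theorem*, Proc. Steklov Inst. Math. 253 (2006), 212–220.

[Cho] Y.-W. L. Cho, *A survey on generalizations of Forelli's theorem and related pluripotential methods*, arXiv:2211.16874.

[CK] Y.-W. L. Cho and K.-T. Kim, *Functions holomorphic along a $C^1$ pencil of holomorphic discs*, J. Geom. Anal. 31 (2021); arXiv:2010.08969.

[F] F. Forelli, *Pluriharmonicity in terms of harmonic slices*, Math. Scand. 41 (1977), 358–364.

[JKS] J.-C. Joo, K.-T. Kim and G. Schmalz, *A generalization of Forelli's theorem*, Math. Ann. 355 (2013), 1171–1176; arXiv:1109.2987.

[KPS] K.-T. Kim, E. Poletsky and G. Schmalz, *Functions holomorphic along holomorphic vector fields*, J. Geom. Anal. 19 (2009), 655–666.

[S] M. Spivak, *Calculus on Manifolds*, W. A. Benjamin, New York, 1965.
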